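\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\PI}{\mathbb{P}_I}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A curse of dimensionality for random forests at every leaf size,\\ with consequences for treatment effect variable importance}
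\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Debiased inference on variable importance requires certain regressions to be estimated faster than $n^{-1/4}$, and random forests are a standard choice for the task. In a study of treatment effect heterogeneity with survival outcome, \citet{zm} found that forests left a persistent bias, which they tentatively attributed to the hyperparameters.
In this paper, we prove a lower bound that tuning the leaf size cannot avoid. We consider forests of greedy regression trees, without honesty, each grown on a fixed fraction of the sample drawn without replacement. Let the regression function be any smooth function of $d\ge3$ covariates whose partial derivatives are all nonzero at some point; it may be linear. With high probability the error of the forest is at least $n^{-2/(d+2)}$, up to a logarithmic factor, simultaneously for all minimum leaf sizes and all numbers of candidate directions. The $n^{-1/4}$ condition therefore fails as soon as $d\ge7$. The main step is an inequality showing that averaging can at best square the error of the individual trees. Finally, we show that for $d\ge 7$ cross-fitted confidence intervals for two measures of treatment effect heterogeneity have coverage tending to zero when one regression is fitted by such a forest and the others by correct parametric models.
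\end{abstract}

\section{Introduction}
Methods for finding the covariates that modify a treatment effect rely increasingly on debiased machine learning \citep{cher}. The target is a summary of the conditional average treatment effect (CATE), the unknown regressions are fitted by flexible learners, and inference is justified by assuming that the learners converge faster than $n^{-1/4}$. This is the approach of \citet{hines} to the treatment effect variable importance measure (TE-VIM), of \citet{zm} to its counterpart for censored outcomes, and of \citet{williamson} to variable importance in prediction. The learner is often a random forest \citep{breiman}.

Whether forests satisfy the assumption is a practical question. \citet{zm} report a simulation in which one regression was fitted by a default forest and all others by correct parametric models. Despite cross-fitting, the bias hardly changed with the sample size, and coverage fell from 92\% at $n=1000$ to 87\% at $n=4000$. They single out the choice of this regression as the main difficulty, and suggest that the hyperparameters may be responsible. Minimax theory does not settle the matter. It concerns the worst function in a class, whereas the case for using forests is that they may adapt to the simple function actually at hand.

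The existing theory does not settle it either. Greedy forests are consistent in additive models \citep{sbv} and have polynomial rates under a condition on impurity decrease \citep{chi}. The known lower bounds each leave out some part of the problem. \citet{linjeon} bound the mean squared error below by $k^{-1}(\log n)^{-(p-1)}$ for leaf size $k$ and $p$ covariates, but only for splits that ignore the responses. \citet{klusowski} obtains sharp rates for centered forests, which also ignore them. \citet{tkb} treat greedy ensembles with binary covariates and regression functions that hide from greedy search, and \citet{cky} treat the uniform error of single trees. The recent preprint \emph{Inconsistency of Deep Random Forests} \citeyearpar{deep} shows that deep bootstrap forests can be inconsistent. The result closest to ours is due to \citet{tay}: in additive models with $d$ components, a single honest tree has mean squared error at least of order $n^{-2/(d+2)}$, however it is tuned. This says nothing directly about forests, since averaging reduces bias as well as variance \citep{arlot}.

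In this paper, we prove a lower bound for the forest itself, with greedy splits chosen on the same data as the leaf values. It holds for each fixed regression function satisfying a local nondegeneracy condition, and at every leaf size. The error is at least $n^{-2/(d+2)}$ up to logarithms, which is the square of the single-tree rate. To our knowledge, this is the first result showing that greedy forests suffer from the curse of dimensionality even for linear regression functions, whatever the leaf size. It follows that with seven or more relevant continuous covariates, no choice of leaf size, number of candidate directions, fixed sampling fraction or number of trees delivers the $n^{-1/4}$ rate.

In Section \ref{sec:setup} we define the forests and state the assumptions, and in Section \ref{sec:target} we recall the target parameters. Section \ref{sec:est} gives the lower bound, and Section \ref{sec:app} applies it to inference on variable importance. Section \ref{sec:close} discusses what remains open. Proofs are in the Appendix.

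\section{Notation and Setup}\label{sec:setup}
Let $(U_i,Y_i)$, $i=1,\dots,n$, be i.i.d.\ with distribution $P$, where $U\in(0,1]^p$, and let $m(u)=\E(Y\mid U=u)$. Each observation may carry further variables. We write $Pg$ for the mean of $g$ at a new observation, $\norm{g}_1=P|g|$, $\norm{g}=(Pg^2)^{1/2}$ and $L=\log n$.

A tree is grown on a set $I\subseteq\{1,\dots,n\}$ of $s$ \emph{in-bag} indices, drawn independently of the data. We let $\PI$ be their empirical measure. The root is $(0,1]^p$ and every node is a box. A split of a node in direction $r$ takes two of its in-bag points, $i^-$ and $i^+$, that are consecutive in the $r$th coordinate, and cuts at
\begin{equation}\label{eq:cut}
(1-\theta)U_{i^-,r}+\theta U_{i^+,r}.
\end{equation}
Points whose $r$th coordinate is at most the cut go left. Here $\theta\in[0,1/2]$ is fixed, which covers cuts at observed values and cuts at midpoints. The tree $h$ is the function that equals, on each leaf, the mean of the in-bag responses in that leaf. It depends only on the in-bag observations and on external randomness independent of the data.

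The forest is $\hat m=\Av h$. Here $\Av$ denotes the average over any finite number of trees, or the expectation over $I$ and the external randomness. Throughout, $\kappa\ge3$ is a fixed constant, which may be arbitrarily large.

\begin{assumption}[Distribution]\label{assA}\leavevmode
\begin{enumerate}[label=A\arabic*,leftmargin=*]
\item\label{A1} $U$ has a density $f$ with $1/\kappa\le f\le\kappa$ on $(0,1]^p$.
\item\label{A2} $m$ depends only on $u_1,\dots,u_d$ and is $\kappa$-Lipschitz in the maximum norm. On some cube $B_0\subseteq(0,1]^d$ of side $1/\kappa$ it is continuously differentiable with $|\partial_rm|\ge1/\kappa$ for $r=1,\dots,d$.
\item\label{A3} $|Y|\le1$ and $\var(Y\mid U)\ge1/\kappa$. Either $Y\in\{0,1\}$, or $P(|Y-y|\le t\mid U)\le\kappa t^{1/\kappa}$ for all $y$ and all $t>0$.
\end{enumerate}
\end{assumption}

Assumption \ref{A2} holds, for some $\kappa$, for every continuously differentiable function on $[0,1]^d$ whose partial derivatives are all nonzero at one point. In particular it holds for every function that is real analytic near the cube, with $d$ the number of covariates on which the function depends.

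\begin{assumption}[Forest]\label{assB}\leavevmode
\begin{enumerate}[label=B\arabic*,leftmargin=*]
\item\label{B1} $n/\kappa\le s\le n$.
\item\label{B2} For some $k\in\{1,\dots,s\}$, every leaf contains between $k$ and $\kappa k$ in-bag points.
\item\label{B3} One of the following holds.

\emph{Greedy splits.} Each split minimizes the within-child sum of squares among the splits in the same direction that leave at least $k$ in-bag points on both sides.

\emph{Proposed splits.} At each node, at most $\kappa$ splits are proposed using only the in-bag covariates and external randomness. One of them is chosen by an arbitrary rule.
\end{enumerate}
\end{assumption}

The CART algorithm with minimum leaf size $k$, run until no admissible split remains, satisfies \ref{B2} and the first form of \ref{B3}. This is so for any number of candidate directions. If nodes with identical responses are left unsplit, we may split them further without changing $h$. The second form of \ref{B3} covers algorithms that compare a few random cut points, by any criterion. Neither honesty nor balanced splits are assumed.

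\section{Target parameter}\label{sec:target}
We recall the two parameters of \citet{zm}. An observation is $O=(\tilde T,\Delta,A,X)$, consisting of a censored time, an event indicator, a binary treatment and covariates. The CATE $\tau(X)$ is a conditional difference in survival probability or in restricted mean survival time. Let $\varphi(O)$ be the uncentered efficient influence function of $\tau_0=\E\{\tau(X)\}$. We use only that $\E\{\varphi(O)\mid X\}=\tau(X)$ and that $\varphi$ is bounded, as it is under the usual positivity conditions.

\subsection{Treatment effect variable importance measure}
For a set $l$ of covariates, let $\tau_l=\E\{\tau(X)\mid X_{-l}\}$. The TE-VIM is
$$
\Psi_l=\frac{\Theta_l}{\Theta},\qquad \Theta_l=\norm{\tau-\tau_l}^2,\qquad\Theta=\norm{\tau-\tau_0}^2>0 .
$$
It is estimated by $\hat\Psi_l=\hat\Theta_l/\hat\Theta$, where $\hat\Theta_l$ is the cross-fitted sample mean of $(\hat\varphi-\hat\tau_l)^2-(\hat\varphi-\hat\tau)^2$, and $\hat\Theta$ is the same with $\hat\tau_0$ in place of $\hat\tau_l$.

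\subsection{Best partially linear projection}
For a single covariate $X_j$, let $\mu_j=\E(X_j\mid X_{-j})$. The coefficient of $X_j$ in the partially linear projection of $\tau$ is
$$
\Omega_j=\frac{\Gamma_j}{\chi_j},\qquad\Gamma_j=\E[\cov\{X_j,\tau(X)\mid X_{-j}\}],\qquad\chi_j=\norm{X_j-\mu_j}^2>0 .
$$
It is estimated by $\hat\Omega_j=\hat\Gamma_j/\hat\chi_j$, the ratio of the cross-fitted sample means of $(\hat\varphi-\hat\tau_j)(X_j-\hat\mu_j)$ and $(X_j-\hat\mu_j)^2$. The normal approximations for $\hat\Psi_l$ and $\hat\Omega_j$ assume, among other things, that $\norm{\hat\tau_l-\tau_l}$ and $\norm{\hat\mu_j-\mu_j}$ are $o_p(n^{-1/4})$.

\section{Estimation with random forests}\label{sec:est}
\subsection{The lower bound}
We have the following result.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{assA} and \ref{assB} hold. There is $C=C(p,\kappa)$ such that, for every $a>0$ and all $n\ge n_0(a,p,\kappa)$, with probability at least $1-n^{-a}$,
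$$
\norm{\hat m-m}_1+n^{-1/2}\ \ge\ (\log n)^{-C}\left\{\frac1k+\Big(\frac kn\Big)^{2/d}\right\}.
$$
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

The exceptional probability is small enough that the hyperparameters may be selected from the data, for instance by cross-validation or by out-of-bag error.

\begin{corollary}\label{cor:tune}
Suppose Assumption \ref{assA} holds with $d\ge3$. Let $\hat m$ be selected, in any way, from a prespecified collection of at most $n^\kappa$ forests that satisfy Assumption \ref{assB}. Then, with $C$, $a$ and $n$ as in Theorem \ref{thm:main} but possibly larger constants, with probability at least $1-n^{-a}$,
$$
\norm{\hat m-m}\ \ge\ \norm{\hat m-m}_1\ \ge\ (\log n)^{-C}\,n^{-2/(d+2)}.
$$
In particular, $n^{1/4}\norm{\hat m-m}\to\infty$ in probability when $d\ge7$.
\end{corollary}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

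\begin{remark}\label{rem:small}
When $k\le\log n$, the proof uses neither \ref{B3} nor the lower bound on leaf size in \ref{B2}. With a fixed maximal node size, the error therefore exceeds a negative power of $\log n$ for any split criterion and any $d\ge1$. This agrees with the slowly changing bias seen by \citet{zm}, although their Gaussian covariates fall outside \ref{A1}.
\end{remark}

\subsection{From trees to forests}
Theorem \ref{thm:main} follows from two bounds on the in-bag mean squared error of a tree,
$$e(h)=\PI(h-m)^2 .$$

\begin{theorem}\label{thm:square}
In the setting of Theorem \ref{thm:main}, with probability at least $1-n^{-a}$,
\begin{equation}\label{eq:sandwich}
L^{-C}\left\{\frac1k+\Big(\frac kn\Big)^{2/d}\right\}\ \le\ \Av e(h)\ \le\ L^{C}\left(\norm{\hat m-m}_1+n^{-1/2}\right).
\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

The left inequality is an in-sample analogue, for trees that are not honest, of the bound of \citet{tay}. The right inequality is the main new ingredient. It says that if the trees are wrong by about $\delta$, then their average is wrong by at least about $\delta^2$.

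To see why, put $\xi=Y-2m(U)$. Since $h$ consists of leaf means, $\PI(Yh)=\PI h^2$, and hence $\PI(\xi h)=e(h)-\PI m^2$. Also $P(\xi h)=-P(mh)$. Subtracting gives
\begin{equation}\label{eq:identity}
e(h)=\underbrace{P\{m(m-h)\}}_{\text{shrinkage}}+\underbrace{(\PI-P)(\xi h)}_{\text{optimism}}+(\PI-P)m^2 .
\end{equation}
The left side is a square, so it cannot cancel between trees. The last term is of order $n^{-1/2}$. The shrinkage term is linear in $h$, so its average is at most $\norm{\hat m-m}_1$. The optimism term, a relative of the covariance penalty of \citet{efron}, is also linear in $h$. However, it involves the values of $h$ at the data points, which an integrated error does not see.

We deal with this by a kernel that recovers the value of a tree at almost every data point from an integral around that point. The kernel is the same for all trees, whatever the shapes of their leaves. It is supported on a thin hyperbolic shell, and is a continuous version of the sparse grid construction of \citet{smolyak}. The importance of this geometry for forests goes back to \citet{linjeon}.

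\subsection{How sharp is the exponent?}
The order $2/d$ cannot be improved over the class of forests considered. The following example adapts the randomly shifted partitions of \citet{arlot}.

\begin{proposition}\label{prop:upper}
Let $U$ be uniform, let $|Y|\le1$, and let $m$ be a function of $u_1,\dots,u_d$ with bounded second derivatives. If $\kappa\ge2^{d+3}$, there is a forest satisfying Assumption \ref{assB} with $\E\norm{\hat m-m}_1=O(n^{-2/(d+4)})$.
\end{proposition}
\begin{proof}See Appendix \ref{app:rest}.\end{proof}

For such problems satisfying Assumption \ref{assA} with $d\ge3$, the best exponent in the class thus lies between $2/(d+4)$ and $2/(d+2)$.

\section{Application to variable importance}\label{sec:app}
The failure of a sufficient condition need not invalidate an estimator. Here it does, because the squared error of the forest enters the bias directly. We consider a favorable situation, in which only one nuisance function is left to a forest.

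\begin{assumption}[Nuisance estimators]\label{assC}
The number of folds is fixed and their sizes are comparable. All nuisance estimators are uniformly bounded and use only the training data of their fold. One of them is a forest as in Corollary \ref{cor:tune}, fitted to at least a fixed fraction of the sample. All the others have $L_2(P)$-error $O_p(n^{-1/2})$.
\end{assumption}

\begin{theorem}\label{thm:vim}
Suppose Assumption \ref{assC} holds, and let $d\ge7$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $\hat\tau_l$ be the forest, with $(U,Y)=(X_{-l},\tilde\tau(X))$. Here $\tilde\tau$ is an estimate of $\tau$ with error $O_p(n^{-1/2})$, computed from a separate part of the training data. Suppose that, with probability tending to one, the law of $(U,Y)$ given $\tilde\tau$ satisfies Assumption \ref{assA}. Then, with probability tending to one,
$$\hat\Psi_l-\Psi_l\ge(\log n)^{-C}n^{-4/(d+2)}.$$
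\item Let $\hat\mu_j$ be the forest, with $(U,Y)=(X_{-j},X_j)$ satisfying Assumption \ref{assA}, and let $\Omega_j\neq0$. Then, with probability tending to one,
$$\operatorname{sign}(\Omega_j)(\Omega_j-\hat\Omega_j)\ge(\log n)^{-C}n^{-4/(d+2)}.$$
\end{enumerate}
In both cases, any confidence interval that contains the estimator and has length $O_p(n^{-1/2})$ has coverage tending to zero.
\end{theorem}
\begin{proof}See Appendix \ref{app:rest}.\end{proof}

The usual Wald intervals are of this kind. Part (a) includes the case $\tilde\tau=\tau$, so even knowing the CATE does not help. The TE-VIM is overestimated, whereas the projection coefficient is shrunk toward zero. The proof also shows that the bias in (b) disappears when $\Omega_j=0$.

\section{Closing remarks}\label{sec:close}
We have shown that a forest of greedy trees with leaf means cannot turn a simple regression function into a fast rate. Small leaves leave noise in the forest, large leaves shrink it, and by \eqref{eq:identity} the two effects cannot offset each other. With seven or more relevant covariates, the remedy for the bias found by \citet{zm} has to be sought outside this class of learners. Methods that do not average leaf means, such as local linear forests \citep{llf}, are not subject to \eqref{eq:identity}.

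The result has limits. It does not cover bootstrap weights in the leaf means, sampling fractions that tend to zero, or stopping rules that mix very small and very large leaves. The power of $\log n$ is large and has not been optimized, so the theorem concerns rates and gives no useful numerical bound at a given sample size. The gap between the exponents $2/(d+4)$ and $2/(d+2)$ remains open, and we do not determine the exact rate of CART forests. Finally, when several nuisance functions are fitted by forests, their errors may cancel in the final estimator. Theorem \ref{thm:vim} makes no claim in that case, although the rate condition still fails.

\appendix
\section{Uniform bounds over boxes}\label{app:box}
Fix $a>0$ and let $n$ be large. The positive constants $c$ and $C$ may change from line to line and depend only on $a,p,\kappa$. Exponents of $L$ depend only on $p,\kappa$. An event is called \emph{likely} if its probability is at least $1-Cn^{-a-2}$. In Appendices \ref{app:box}--\ref{app:kernel} we study one tree and condition on $I$.

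Let $\varepsilon_i=Y_i-m(U_i)$. For a box $R$, let $|R|$ be its volume, $n_R$ its number of in-bag points, and $D_R$ the sum of their $\varepsilon_i$. For a leaf $R$, let $e_R$ be the sum of $\{h(U_i)-m(U_i)\}^2$ over these points. With $e=e(h)$ we have
\begin{equation}\label{eq:leaf}
se=\sum_Re_R,\qquad e_R\ge D_R^2/n_R .
\end{equation}
Finally, set $\rho=L^{-(p+12)}$ and $k_0=\rho^{-(p+3)}$.

The first two parts of the next lemma are standard; see \citet{ww} for finer versions.

\begin{lemma}\label{lem:box}
The following event is likely.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every box satisfies $n_R\le C(s|R|+L)$ and $s|R|\le C(n_R+L)$. The same holds for the full sample, with $n$ in place of $s$.
\item Every box satisfies $|D_R|\le C\sqrt{n_RL}$.
\item Suppose $k\ge k_0$. Take any box with $n_R\ge2k$, and list its in-bag points in increasing or decreasing order of any coordinate. If $S_j$ is the sum of the first $j$ values of $\varepsilon$, then
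$$\inf_{\mu\in\mathbb R}\ \max_{k\le j\le2k}|S_j-j\mu|\ge c\sqrt{k/L}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Chernoff's bound to the at most $(n+1)^{2p}$ boxes with vertices in $n^{-1}\mathbb Z^p$. Any box lies between two of these whose volumes differ by at most $4p/n$.

For (ii) and (iii), condition on the covariates. Boxes cut out at most $s^{2p}$ nonempty sets of in-bag points, so (ii) follows from Hoeffding's inequality. For (iii), fix an ordered set and put $q=\lceil CL\rceil$, $b=\lfloor k/(2q)\rfloor$ and
$$Z_t=S_{k+2tb}-2S_{k+(2t-1)b}+S_{k+(2t-2)b},\qquad t=1,\dots,q.$$
These variables are independent, with $\E Z_t^2\ge2b/\kappa$ and $\E Z_t^4\le Cb^2$. By the Paley--Zygmund inequality, each satisfies $Z_t^2\ge b/\kappa$ with probability at least $c$. So one of them does, except with probability $(1-c)^q$. This is small enough for a union bound over the ordered sets if $q/L$ is a large enough constant. Finally, $|Z_t|\le4\max_{k\le j\le2k}|S_j-j\mu|$ for every $\mu$.
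\end{proof}

For $x\in[0,1]^p$ and $t\in(0,1]$, define
$$\N_t(x)=\Big\{u\in(0,1]^p:\ u_r>x_r\text{ for all }r,\ \prod_r(u_r-x_r)<t\Big\}.$$

\begin{lemma}\label{lem:cover}
The set $\N_t(x)$ is covered by $C\log^{p-1}(\mathrm e/t)$ boxes, each of volume at most $t$.
\end{lemma}
\begin{proof}
Put $z=u-x$. The slabs $\{0<z_r\le t\}$, $r<p$, account for $p-1$ boxes. Outside them, each $z_r$ with $r<p$ lies in an interval $(2^{-j_r-1},2^{-j_r}]$ with $0\le j_r\le\log_2(1/t)$, and then $0<z_p<t\prod_{r<p}2^{j_r+1}$. Each choice of $(j_1,\dots,j_{p-1})$ gives a box of volume at most $t$.
\end{proof}

\section{The in-bag error of a tree}\label{app:tree}
\begin{lemma}\label{lem:tree}
There is $C_1=C_1(p,\kappa)$ such that the following event is likely:
$$
e\ge c\left\{\Big(\frac ks\Big)^{2/d}+\frac1{kL^{11}}\right\}\quad\text{if }k\ge k_0,\qquad\qquad e\ge L^{-C_1}\quad\text{if }k<k_0 .
$$
\end{lemma}
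\begin{proof}
We work on the event of Lemma \ref{lem:box}. Let $B=B_0\times(0,1]^{p-d}$, and define $B'$ in the same way from the concentric cube of half the side. Then $B'$ contains at least $cs$ in-bag points. Let $\delta(R)$ be the longest of the first $d$ sides of a box $R$.

\medskip\noindent\emph{Step 1: approximation error, $k\ge k_0$.}
By Lemma \ref{lem:box}(i), each leaf has $|R|\ge cn_R/s$. Let $R$ be a leaf that meets $B'$. Each side of $R\cap B$ is at least $c$ times the corresponding side of $R$. On $R\cap B$, the function $m$ is monotone in each of the first $d$ coordinates. Divide these sides into thirds, and let $R^-$ and $R^+$ be the corner boxes where $m$ is smallest and largest. By \ref{A2}, $\inf_{R^+}m-\sup_{R^-}m\ge c\,\delta(R)$. Both boxes have volume at least $c|R|$, so both contain at least $cn_R$ in-bag points. Since $h$ is constant on $R$,
\begin{equation}\label{eq:diam}
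e_R\ge c\,n_R\,\delta(R)^2 .
\end{equation}
Moreover, $\delta(R)^d\ge|R|\ge ck/s$. Summing over the leaves that meet $B'$ gives $e\ge c(k/s)^{2/d}$.

For $k\ge k_0$ it remains to show $e\ge c/(kL^{11})$. If $s/k\le L^2$, this follows from the bound just proved. So we assume $s/k>L^2$ in Steps 2 and 3.

\medskip\noindent\emph{Step 2: greedy splits, $k\ge k_0$.}
Put $J=\lceil L^3\rceil$ and $\eta=L^{-8}$. The maximal nodes with at most $\kappa k$ in-bag points partition the cube, and at least $cs/k$ of them meet $B'$. Let $Q$ be one that does. Let $Q'$ be its parent and $N=n_{Q'}$, so that $N>3k$. Let $\mathcal L(Q)$ be the set of leaves inside $Q$ if $N>Jk$, and the set of leaves inside $Q'$ otherwise. We claim that
\begin{equation}\label{eq:claim}
\sum_{R\in\mathcal L(Q)}e_R\ge\eta .
\end{equation}
A leaf has at most $J$ ancestors with at most $Jk$ in-bag points, so it belongs to at most $2J+1$ of the sets $\mathcal L(Q)$. Thus \eqref{eq:claim} gives $se\ge c\eta s/(Jk)$, as required.

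Suppose that \eqref{eq:claim} fails. List the in-bag points of $Q'$ in the direction of its split, starting from the side of $Q$. Let $Q^+=Q'$ if $N\le Jk$. Otherwise let $Q^+$ be the part of $Q'$ that extends up to the $Jk$th point. Choose a leaf $R\subseteq Q$ that meets $B'$. By \eqref{eq:diam}, $\delta(R)\le C\sqrt{\eta/k}$. By Lemma \ref{lem:box}(i), $|Q^+|\le CJ|R|$. Since $R\subseteq Q^+$, no side of $Q^+$ exceeds $CJ$ times the corresponding side of $R$. The oscillation $\omega$ of $m$ on $Q^+$ therefore satisfies
$$\omega\le CJ\sqrt{\eta/k}.$$

Let $\bar Y$ be the mean response in $Q'$, let $m_0$ be any value of $m$ on $Q$, and put $\mu=\bar Y-m_0$. Let $S_j$ and $W_j$ be the sums of the first $j$ values of $\varepsilon_i$ and of $Y_i-\bar Y$. Then
\begin{equation}\label{eq:W}
|W_j-(S_j-j\mu)|\le j\omega\qquad\text{for }j\le\min(N,Jk).
\end{equation}
Put $j_0=n_Q$. By \eqref{eq:leaf} and the Cauchy--Schwarz inequality, $|S_{j_0}|\le\sqrt{\kappa k\eta}$. Hence
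\begin{equation}\label{eq:Wj0}
|W_{j_0}|\le Ck\big(\sqrt{\eta/k}+|\mu|+\omega\big).
\end{equation}
A split after the $j$th point reduces the sum of squares by $W_j^2\{1/j+1/(N-j)\}$. The greedy choice was $j_0$, and both $j_0$ and $N-j_0$ are at least $k$. So
\begin{equation}\label{eq:opt}
W_j^2/j\le2W_{j_0}^2/k\qquad\text{for }k\le j\le N-k .
\end{equation}

We now bound $\mu$. If $N\le Jk$, then \eqref{eq:leaf} gives $|S_N|\le\sqrt{N\eta}$. Since $W_N=0$, \eqref{eq:W} gives $|\mu|\le\sqrt{\eta/k}+\omega$. If $N>Jk$, take $j=(J-1)k$ in \eqref{eq:W} and \eqref{eq:opt}. With Lemma \ref{lem:box}(ii) and \eqref{eq:Wj0}, this yields
$$
|\mu|\le\omega+C\sqrt{L/(Jk)}+CJ^{-1/2}\big(\sqrt{\eta/k}+|\mu|+\omega\big).
$$
For large $n$ the term in $|\mu|$ on the right can be absorbed. In both cases, therefore,
$$\sqrt k\,(|\mu|+\omega)\le C\big(J\sqrt\eta+\sqrt{L/J}\big)\le C/L .$$
For $k\le j\le2k$, the bounds \eqref{eq:W}--\eqref{eq:opt} now give
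$$|S_j-j\mu|\le2|W_{j_0}|+2k\omega\le C\sqrt k/L .$$
This contradicts Lemma \ref{lem:box}(iii) for large $n$, and proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 3: proposed splits, $k\ge k_0$.}
We first record a counting argument. Condition on the covariates and the external randomness. Suppose that at most $G^M$ partitions of $I$ into $M$ leaves are then possible, and that each possible leaf has $P(|D_R|\le t)\le(4G)^{-2}$. The sums $D_R$ are independent within a partition. So the probability that some possible partition into $M$ leaves has $|D_R|\le t$ in at least half of them is at most $G^M2^M(4G)^{-M}=2^{-M}$. By \ref{B2}, $M\ge s/(\kappa k)$. Using \eqref{eq:leaf}, we conclude that
\begin{equation}\label{eq:count}
e\ge\frac{t^2}{2\kappa^2k^2}\qquad\text{except with probability }2^{1-s/(\kappa k)}.
\end{equation}
This event is likely when $s/k>L^2$.

For proposed splits there are at most $4^M$ tree shapes and at most $\kappa$ choices at each node, so $G=4\kappa$ will do. The Berry--Esseen theorem gives $P(|D_R|\le t)\le C(t+1)/\sqrt k$. We may thus take $t=c\sqrt k$, and obtain $e\ge c/k$.

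\medskip\noindent\emph{Step 4: any splits, $k<k_0$.}
Given the covariates, a partition is determined by the shape of the tree, the directions of its splits and the sizes of its leaves. There are at most $4^Mp^M\binom sM\le(4\mathrm ep\kappa k)^M$ possibilities. Under the second alternative in \ref{A3}, conditioning on all but one response gives $P(|D_R|\le t)\le\kappa t^{1/\kappa}$. So \eqref{eq:count} holds with $t=ck^{-2\kappa}$.

If $Y$ is binary, $h$ takes its values among at most $Ck^2$ fractions. Integrating along the first coordinate gives $P(U\in B,\,|m(U)-y|\le t)\le Ct$ for every $y$. So, with probability at least $c$, the value $m(U)$ is farther than $c/k^2$ from all these fractions. By Hoeffding's inequality it is likely that $e\ge ck^{-4}$.

Both bounds exceed a fixed negative power of $L$, since $k<k_0$.
\end{proof}

\section{Recovering a tree at the data points}\label{app:kernel}
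Set
$$v=n^{-1}L^{-(p-1)-2p(C_1+p)},\qquad w=\rho^pv,$$
and write $\N(x)=\N_v(x)$. For a box $R$, let $\N(R)$ be the union of $\N(x)$ over its $2^p$ vertices. On the event of Lemma \ref{lem:box}, Lemma \ref{lem:cover} shows that
\begin{equation}\label{eq:few}
\sup_x\ \Big[\#\{i\le n:U_i\in\N(x)\}+nP\{U\in\N(x)\}\Big]\le CL^p .
\end{equation}

Fix a smooth function $F:\mathbb R\to[0,1]$ with $F=0$ on $(-\infty,1/2]$ and $F=1$ on $[1,\infty)$. Let $H(t)=t^{-1}(t\,\mathrm d/\mathrm dt)^pF(t)$, which is bounded and vanishes outside $(1/2,1)$. Define
$$
\psi(z)=\frac1wH\Big(\frac{z_1\cdots z_p}{w}\Big)\ind\{z\in(0,\rho]^p\},\qquad
\K g(u)=\int_{(0,1]^p}\psi(u-x)g(x)\dd x .
$$
Then $|\psi|\le C/w$, and $\psi(u-x)=0$ unless $u\in\N_w(x)\subseteq\N(x)$. By Lemma \ref{lem:cover}, $\int|\psi|\le CL^{p-1}$, so
\begin{equation}\label{eq:Kbound}
|\K g|\le CL^{p-1}\sup|g| .
\end{equation}

\begin{lemma}\label{lem:repro}
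Let $R=\prod_r(\alpha_r,\beta_r]\subseteq(0,1]^p$ and $\zeta_R=\K\ind_R-\ind_R$. Then $|\zeta_R|\le2^p$. Moreover, $\zeta_R(u)=0$ unless $u\in\N(R)$ and $u$ is within distance $\rho$ of $R$ in the maximum norm.
\end{lemma}
\begin{proof}
On functions of $t=z_1\cdots z_p/w$, each operator $z_r\partial_r$ acts as $t\,\mathrm d/\mathrm dt$. Hence $\partial_1\cdots\partial_pF(t)=H(t)/w$. Also, $F(t)$ vanishes near the coordinate hyperplanes. Let $g_x$ be the indicator of the orthant $\{u:u_r>x_r\text{ for all }r\}$. Integration gives
$$\K g_x(u)=g_x(u)\,F\Big(w^{-1}\prod_r\min(u_r-x_r,\rho)\Big).$$
Since $\min(z,\rho)\ge\rho z$ on $[0,1]$, this equals $g_x(u)$ outside $\N(x)$, and it always lies in $[0,1]$. Now $\ind_R$ is a signed sum of the $2^p$ functions $g_x$ at its vertices. The last assertion follows from the support of $\psi$.
\end{proof}

Call $i\in I$ \emph{exposed} for a tree if $U_i\in\N(R)$ for one of its leaves $R$. At all other in-bag points $\K h=h$. The next lemma shows that no choice of splits can expose many points.

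\begin{lemma}\label{lem:exposed}
It is likely that every tree on $I$ with cuts of the form \eqref{eq:cut} has at most $CsL^{-C_1-p}$ exposed indices.
\end{lemma}
\begin{proof}
Let $g\le s$ be a positive integer, and suppose that some tree has at least $(4p+1)g$ exposed indices. We describe $g$ of them economically and then take a union bound.

\medskip\noindent\emph{Separating exposed points from the points that define cuts.}
For each exposed $i$, choose a leaf $R_i$ and a vertex $x_i$ of it with $U_i\in\N(x_i)$. Each coordinate $x_{ir}$ is either $0$ or the cut at an ancestor $\nu(i,r)$ of $R_i$. If $x_{ir}$ is a lower endpoint, then $\nu(i,r)$ is the last node split in direction $r$ at which the path to $R_i$ turns right. If it is an upper endpoint, it is the last such node at which the path turns left.

Let $i^-,i^+$ define this cut. Then $i^-\ne i$, since $U_{i^-,r}\le x_{ir}<U_{ir}$. If $i^+=i$, put $\tilde x_{ir}=U_{i^-,r}$. In all other cases put $\tilde x_{ir}=x_{ir}$. As $\theta\le1/2$, we have $U_i\in\N_{2^pv}(\tilde x_i)$. Let $V_i$ be the set of indices other than $i$ that define the cuts at the nodes $\nu(i,r)$. It has at most $2p$ elements.

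Form a graph on the exposed indices by joining $i$ to the exposed members of $V_i$. Every subgraph has average degree at most $4p$, so the graph can be colored with $4p+1$ colors. One color class contains a set $\mathcal J$ of $g$ indices. This set is disjoint from $V=\bigcup_{i\in\mathcal J}V_i$, and $|V|\le2pg$.

\medskip\noindent\emph{Describing the vertices.}
Select the leaves $R_i$, $i\in\mathcal J$, and the leaves that contain a point of $V$. Keep three kinds of nodes: the selected leaves, the nodes with a selected leaf in each child, and the nodes $\nu(i,r)$ for $i\in\mathcal J$. There are at most $(5p+2)g$ kept nodes. They form a binary tree, in which a node may have only a left or only a right child. Its \emph{record} consists of its shape, the directions of its splits, and the number of points of $V$ in each of its leaves. There are at most $C^g$ possible records.

The record and $(U_j)_{j\in V}$ determine which points of $V$ go left and right at each kept node. Indeed, nodes that are not kept never separate two points of $V$. At a kept node, the number of points going left is recorded, and they are the lowest ones in the recorded direction. At $\nu(i,r)$, the point $i^-$ is the highest point of $V$ going left. If $i^+\ne i$, then $i^+$ is the lowest point of $V$ going right.

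It follows that, given the kept leaf $R_i$, the coordinate $\tilde x_{ir}$ is one of five computable numbers. One is $0$. The others are the value $U_{i^-,r}$ and the cut, computed from $V$ as above, at the last kept node of direction $r$ where the path turns left, and at the last where it turns right. Numbers that are undefined are set to $0$. So all $\tilde x_i$, $i\in\mathcal J$, belong to a set of at most $5^p(2p+1)g$ points that depends only on the record and on $(U_j)_{j\in V}$.

\medskip\noindent\emph{Union bound.}
Fix disjoint sets $\mathcal J$ and $V$, fix a record, and condition on $(U_j)_{j\in V}$. The points $U_i$, $i\in\mathcal J$, are independent. By Lemma \ref{lem:cover}, each must fall in a given set of probability at most $CgvL^{p-1}$. There are at most $(\mathrm es/g)^g$ choices of $\mathcal J$, and at most $(Cs/g)^{2pg}$ choices of $V$. The total probability is therefore at most
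$$
\Big\{C(s/g)^{2p}\,svL^{p-1}\Big\}^g\le\Big\{C\big(sL^{-C_1-p}/g\big)^{2p}\Big\}^g .
$$
This is at most $2^{-g}$ when $g$ is a large enough constant multiple of $sL^{-C_1-p}$, rounded up.
\end{proof}

\begin{lemma}\label{lem:transfer}
It is likely that $\big|(\PI-P)\{\xi(\K h-h)\}\big|\le e/2+CL^p/s$.
\end{lemma}
\begin{proof}
Since $|\xi|\le3$, it is enough to bound $(\PI+P)|\K h-h|$. We work on the events of Lemmas \ref{lem:box}, \ref{lem:tree} and \ref{lem:exposed}.

Suppose first that $k<k_0$. By \eqref{eq:Kbound} and Lemma \ref{lem:repro}, $|\K h-h|$ is at most $CL^{p-1}$ and vanishes outside $\bigcup_R\N(R)$. This set has $\PI$-measure at most $CL^{-C_1-p}$ by Lemma \ref{lem:exposed}. Its $P$-measure is at most $CsvL^{p-1}\le CL^{-C_1-p}$. Hence $(\PI+P)|\K h-h|\le CL^{-C_1-1}\le Ce/L$, which suffices.

Now suppose that $k\ge k_0$. Let $y_R$ be the value of $h$ on the leaf $R$, and let $\omega_R=\sup_R|y_R-m|\le2$. Since $\sum_R\zeta_R=\zeta_{(0,1]^p}$,
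$$\K h-h=\sum_R(y_R-m)\zeta_R+m\,\zeta_{(0,1]^p}.$$
By Lemma \ref{lem:repro}, $|y_R-m|\le\omega_R+\kappa\rho$ wherever $\zeta_R\ne0$. With \eqref{eq:few}, this gives
\begin{equation}\label{eq:big}
s(\PI+P)|\K h-h|\le CL^p\Big\{1+\sum_R(\omega_R+\rho)\Big\}.
\end{equation}
If $\omega_R>\rho$, choose $x\in R$ with $|y_R-m(x)|>\rho$. On the box $x+\frac{\rho}{2\kappa}(R-x)\subseteq R$ we have $|y_R-m|\ge\rho/2$. This box contains at least $c\rho^pk$ in-bag points, by Lemma \ref{lem:box}(i) and because $\rho^pk\ge\rho^{-3}$. So $e_R\ge c\rho^{p+2}k\ge c/\rho$. Every leaf therefore satisfies
$$\omega_R\le\rho+C\rho\,e_R .$$
By Lemma \ref{lem:tree}, the number of leaves is at most $s/k\le CL^{11}se$. The right side of \eqref{eq:big} is thus at most $CL^p+CL^{p+11}\rho\,se=CL^p+Cse/L$, which again suffices.
\end{proof}

\section{Proofs of the lower bounds}\label{app:main}
\subsection{Proof of Theorem \ref{thm:square}}
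Let $\xi_i=Y_i-2m(U_i)$ and define, from the full sample,
$$\Phi(x)=\sum_{i=1}^n\Big[\xi_i\psi(U_i-x)-\E\{\xi\psi(U-x)\}\Big].$$
This function is the same for all trees. For every bounded function $g$,
\begin{equation}\label{eq:dual}
\int\Phi g\dd x=\sum_{i=1}^n\big\{\xi_i\K g(U_i)-P(\xi\K g)\big\}.
\end{equation}
Put $\Lambda=\Phi/s-mf$. By \eqref{eq:few} it is likely that $\sup|\Phi|\le CL^p/w$, and then $\sup|\Lambda|\le L^{C_2}$ for some $C_2=C_2(p,\kappa)$.

Consider one tree. Given $I$, the in-bag data and the external randomness, the tree is fixed and the remaining observations are i.i.d. By \eqref{eq:Kbound} and Hoeffding's inequality, it is likely that each of
$$
\frac1s\sum_{i\notin I}\big\{\xi_i\K h(U_i)-P(\xi\K h)\big\},\qquad\frac1s\int\Phi m\dd x,\qquad(\PI-P)m^2
$$
is at most $CL^pn^{-1/2}$ in absolute value. In that case \eqref{eq:dual} gives
$$(\PI-P)(\xi\K h)\le\frac1s\int\Phi\,(h-m)\dd x+CL^pn^{-1/2}.$$
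Combining this with \eqref{eq:identity} and Lemma \ref{lem:transfer}, we find that it is likely that
\begin{equation}\label{eq:linear}
\tfrac12e(h)\le\int\Lambda\,(h-m)\dd x+CL^pn^{-1/2}.
\end{equation}

Call a tree exceptional if \eqref{eq:linear} or the conclusion of Lemma \ref{lem:tree} fails for it. The proportion $\Av\ind\{\text{exceptional}\}$ has expectation at most $Cn^{-a-2}$, for finite and infinite forests alike. By Markov's inequality, with probability at least $1-n^{-a}$ this proportion is at most $1/n$ and $\sup|\Lambda|\le L^{C_2}$.

On this event, Lemma \ref{lem:tree} gives the left inequality in \eqref{eq:sandwich}. For an exceptional tree, $e(h)\le4$ and $|\int\Lambda(h-m)\dd x|\le2L^{C_2}$. The right side of \eqref{eq:linear} is affine in $h$, so averaging gives
$$
\tfrac12\Av e(h)\le\int\Lambda\,(\hat m-m)\dd x+CL^pn^{-1/2}+CL^{C_2}/n .
$$
By \ref{A1}, the integral is at most $\kappa L^{C_2}\norm{\hat m-m}_1$. This is the right inequality in \eqref{eq:sandwich}. Constants depending on $a$ are absorbed by one more factor of $L$. \qed

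\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:tune}}
Theorem \ref{thm:main} follows by comparing the two ends of \eqref{eq:sandwich}. For the corollary, apply the theorem with $a+\kappa$ in place of $a$ and take a union bound. For every $k$ we have $\max\{1/k,(k/n)^{2/d}\}\ge n^{-2/(d+2)}$. The term $n^{-1/2}$ is negligible because $2/(d+2)<1/2$ for $d\ge3$. Finally, $2/(d+2)<1/4$ for $d\ge7$. \qed

\section{Proofs of the remaining results}\label{app:rest}
\subsection{Proof of Proposition \ref{prop:upper}}
Take $s=n$, $b=n^{-1/(d+4)}$ and $k=\lfloor nb^d/2\rfloor$. For each of the first $d$ coordinates, shift the lattice $b\mathbb Z$ by an independent uniform variable on $[0,b]$, and cut at the lattice points in $[b,1-b]$. The resulting cells have their first $d$ sides in $[b,2b]$. By Chernoff's bound, they all contain between $k$ and $2^{d+3}k$ points except with probability $O(1/n)$. In the exceptional case, use median splits in the first coordinate instead.

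Move each cut to the position \eqref{eq:cut} within its gap. This does not change how the observations are grouped, and the tree now satisfies Assumption \ref{assB} with one proposed split per node. The move changes the tree on $O(n/k)$ boxes with no observations in their interior. By Lemma \ref{lem:box}(i), their expected total volume is $O(L/k)$.

Let $\hat m$ be the infinite forest. Replacing the leaf means by the averages of $m$ over the lattice cells costs $O(k^{-1/2})$ in expected $L_1$-norm. Suppose the first $d$ coordinates of $u$ lie in $[2b,1-2b]$. The mean of the cell average over the shifts is then $\E\,m\{u+b(Z-Z')\}$, where $Z$ and $Z'$ are independent and uniform on $[0,1]^d$. This is $m(u)+O(b^2)$, since $Z-Z'$ has mean zero. The remaining points have volume $O(b)$ and error $O(b)$. The total is $O(b^2+k^{-1/2}+L/k)=O(n^{-2/(d+4)})$. \qed

\subsection{Proof of Theorem \ref{thm:vim}}
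The expansions below are simple cases of those in \citet{hines} and \citet{zm}. All summands are bounded. So, given the training data, each fold mean differs from its $P$-mean by $O_p(n^{-1/2})$. Replacing the nuisance estimators other than the forest by their true values also costs $O_p(n^{-1/2})$.

(a) By iterated expectation,
$$P\{(\varphi-\hat\tau_l)^2-(\varphi-\tau)^2\}=\norm{\tau-\hat\tau_l}^2=\Theta_l+\norm{\hat\tau_l-\tau_l}^2 .$$
Let $b_n$ be the average of $\norm{\hat\tau_l-\tau_l}^2$ over the folds, weighted by their sizes. Then $\hat\Theta_l=\Theta_l+b_n+O_p(n^{-1/2})$ and, in the same way, $\hat\Theta=\Theta+O_p(n^{-1/2})$. Hence
$$\hat\Psi_l-\Psi_l=b_n/\Theta+O_p(n^{-1/2}).$$
Given $\tilde\tau$, the regression function $m=\E\{\tilde\tau(X)\mid X_{-l}\}$ satisfies $\norm{m-\tau_l}\le\norm{\tilde\tau-\tau}=O_p(n^{-1/2})$. The constants in Corollary \ref{cor:tune} do not depend on the distribution, so it applies conditionally on $\tilde\tau$. Thus $b_n\ge L^{-C}n^{-4/(d+2)}$ with probability tending to one. This dominates $n^{-1/2}$ because $d\ge7$.

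(b) We have $\E(\varphi-\tau_j\mid X_{-j})=0$. Hence $P\{(\varphi-\tau_j)(X_j-\hat\mu_j)\}=\Gamma_j$, while $P(X_j-\hat\mu_j)^2=\chi_j+\norm{\hat\mu_j-\mu_j}^2$. Let $b_n$ now be the weighted fold average of $\norm{\hat\mu_j-\mu_j}^2$. Then
$$\hat\Omega_j-\Omega_j=-\Omega_j\,\frac{b_n}{\chi_j+b_n}+O_p(n^{-1/2}).$$
Here $b_n\le4$, and Corollary \ref{cor:tune} bounds $b_n$ below as in (a).

In both cases the absolute error multiplied by $n^{1/2}$ tends to infinity in probability, which gives the statement on coverage. \qed

\end{document}
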